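\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bv}{\mathbf v}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{Stable Charged Vortices for a General Lorentz-violating Background in the Planar Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar Abelian-Higgs model that descends from Carroll-Field-Jackiw electrodynamics, keeping the time component $v_0$, the in-plane part $\bv$ and the axial component $s$ of the background. Its energy is shown to be bounded below exactly when $|v_0|\le|s|$. In the whole of this range, and for every Higgs self-coupling, we prove that there is a smooth vortex of odd winding number which is an absolute minimum of the energy in its topological sector. No ansatz is used, and for $\bv\neq0$ no charged vortex is axially symmetric. The winding number can be taken to be one, at every coupling, if $v_0^2+|\bv|^2<s^2$ (which includes the Maxwell-Chern-Simons-Higgs theory) or if $s^2-v_0^2$ is small. Any prescribed winding number occurs when the Higgs particle is light enough, and a metastable unit vortex survives slightly beyond the threshold. We also obtain the exact charge, a bound on the screening length that is attained at the threshold, and the long-distance behavior of the Aharonov-Casher phase.
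\end{abstract}

\maketitle

\section{Introduction}

Violations of Lorentz and CPT symmetry are commonly described by coupling ordinary fields to constant backgrounds \cite{SME}. For the photon, the CPT-odd coupling is the Carroll-Field-Jackiw term \cite{CFJ}, built from a fixed four-vector $(v_0,\bv,s)$ with $\bv=(v_1,v_2)$. If the fields do not depend on the third coordinate, $s$ becomes a Chern-Simons mass, while $v_0$ and $\bv$ mix the planar gauge field with a neutral scalar. The same term appears in the electrodynamics of Weyl superconductors \cite{Weyl}, so its effect on vortices also concerns Condensed Matter physics.

The neutral vortices of Nielsen and Olesen \cite{NO} are by now well understood. Axially symmetric solutions exist for every winding number \cite{BC}, and the self-dual case is completely classified \cite{JT}. Away from self-duality it is harder to show that the energy has an absolute minimum in a given sector, because a configuration may break into pieces that drift apart. For unit winding this was done by Rivi\`ere at strong coupling \cite{Riviere}, by Czubak and Jerrard in an interval around the self-dual point \cite{CJ}, and recently by Murakami at every coupling, together with uniqueness \cite{Murakami}. Charged vortices arise once a Chern-Simons term is added \cite{PK}. Their existence in the Lorentz-invariant theory, $v_0=0$ and $\bv=0$, was proved by Chen, Guo, Spirn and Yang within the axially symmetric ansatz \cite{CGSY}.

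Vortices of the Lorentz-violating planar model were proposed by Belich, Costa-Soares, Ferreira, Helay\"el-Neto and Orlando \cite{Belich}. They examined the radial equations at large distance and inferred stability from the spectrum of the vacuum. Later works tuned the potential so as to obtain self-dual equations \cite{CS,CFHN}. In Ref.~\cite{CFHN} these were solved numerically for $v_0=0$, with a radial ansatz in which the azimuthal component of $\bv$ is treated as a constant. Vortices have also been computed in the London approximation, where the modulus of the condensate is frozen \cite{Weyl}. We know of no existence proof for the nonlinear equations of Ref.~\cite{Belich} with a general constant background. Even for $v_0=0$ and $\bv=0$, we know of no proof that a charged vortex of this model minimizes the energy among all configurations.

In the present work we supply such proofs. In units of the gauge-boson mass, the static problem reduces exactly to a functional that depends on the background only through $\bv$ and
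\begin{equation}
\kappa=s^2-v_0^2 .
\end{equation}
We call a \emph{ground state} of winding number $n$ a smooth static solution that minimizes the conserved energy among all finite-energy data with that winding number. This is the sense in which we speak of stability. Our main result is that \emph{a ground state with $n\neq0$ exists if and only if $\kappa\ge0$, whatever the values of $\bv$ and of the Higgs self-coupling}. We also give conditions under which $n=1$, or any prescribed $n$, is realized. The complete statement closes Sec.~III.

The compactness argument follows the method of Lions \cite{Lions}, used for neutral vortices in Ref.~\cite{CJ}. To reach $n=1$ we concentrate the vorticity at a single zero of the Higgs field without raising the energy. For the neutral model, such an unwinding step is part of Murakami's proof \cite{Murakami}. The version proved here also controls the nonlocal electrostatic energy. It relies on two ideas from network theory, the duality between flows and cuts and the uncrossing of cuts \cite{flows}.

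The paper is arranged as follows. Section II presents the model, reduces its energy and finds the threshold. Section III constructs the vortices. Section IV treats their charge, their screening and the Aharonov-Casher phase, and Sec.~V contains our concluding comments.

\section{The Planar Model and its Reduced Energy}

We take the reduced Lagrangian of Ref.~\cite{Belich} without external currents. The fields and coordinates are rescaled so that the gauge-boson mass $M_A$ and the vacuum modulus of the Higgs field $\psi$ equal one:
\begin{align}
\mathcal L={}&-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac s2\varepsilon^{\mu\nu\sigma}A_\mu\partial_\nu A_\sigma+w\,\varepsilon^{\mu\nu\sigma}v_\mu\partial_\nu A_\sigma+\tfrac12\partial_\mu w\,\partial^\mu w\notag\\
&+\tfrac12\overline{D_\mu\psi}D^\mu\psi-\tfrac12w^2\rho^2-\tfrac\lambda8(1-\rho^2)^2 .
\end{align}
Here $\rho=|\psi|$, $D_\mu=\partial_\mu-iA_\mu$, $\varepsilon^{012}=1$, $w$ is the neutral scalar, and $\lambda=M_H^2/M_A^2>0$ with $M_H$ the Higgs mass. We write $A_\mu=(u,a)$ and, with $D=\nabla-ia$,
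\begin{gather*}
b=\curl a,\qquad \bE=\partial_ta-\nabla u,\qquad \Pi=D_0\psi,\qquad j=\im(\bar\psi D\psi),\\
H=-\Delta+\rho^2,\qquad T=\tau\cdot\nabla,\qquad \tau=(v_2,-v_1).
\end{gather*}
The operator $T$ is antisymmetric, and $\curl(f\bv)=Tf$. Unlabeled norms and brackets are those of $L^2(\mathbb R^2)$. The Gauss law and the conserved energy are
\begin{gather}
\dv\bE-\im(\bar\psi\Pi)+Tw=sb,\label{gauss}\\
\mathcal E=G+\tfrac12\left(\|\bE\|^2+\|\Pi\|^2+\|\partial_tw\|^2+\langle w,Hw\rangle\right)-v_0\langle w,b\rangle,\label{energy}
\end{gather}
where $G=\int g$ is the Ginzburg-Landau energy, with density $g=\frac12|D\psi|^2+\frac12b^2+\frac\lambda8(1-\rho^2)^2$. In the static regime the field equations read
\begin{gather}
Hu+Tw=sb,\qquad Hw+Tu=v_0b,\label{uw}\\
j=(\partial_2h,-\partial_1h),\qquad h=b+su-v_0w,\label{ampere}\\
-D^2\psi+(w^2-u^2)\psi=\tfrac\lambda2(1-\rho^2)\psi .\label{higgs}
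\end{gather}

By a \emph{configuration} we mean a pair $(\psi,a)\in L^2_{\rm loc}$ for which $D\psi$, $b$ and $1-\rho^2$ lie in $L^2$. Finite-energy data consist of a configuration, together with $\bE,\Pi,\partial_tw\in L^2$ and $w\in H^1$, subject to (\ref{gauss}). One may always pass to the Coulomb gauge
\begin{equation}
a(x)=\int\left[\Gamma(x-y)-\Gamma(-y)1_{|y|>1}\right]b(y)\,dy,\qquad \Gamma(x)=\frac{(-x_2,x_1)}{2\pi|x|^2},\label{coulomb}
\end{equation}
in which $G$ bounds the $H^1$ norms of $a$ and $\psi$ on each fixed disc. The winding number is
\begin{equation}
n=\frac1{2\pi}\int\mu,\qquad \mu=b+\curl j=2\im(\overline{D_1\psi}D_2\psi)+(1-\rho^2)b .\label{mu}
\end{equation}
It is an integer, as the approximation in Sec.~III confirms. The last expression gives $\min(1,\sqrt\lambda)|\mu|\le2g$, and hence the Bogomol'nyi bound
\begin{equation}
G\ge\pi|n|\min(1,\sqrt\lambda).\label{bog}
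\end{equation}

A radial ansatz cannot work when $\bv\ne0$ and $(s,v_0)\neq(0,0)$. Indeed, if $\rho,b,u,w$ are radial, (\ref{uw}) shows that $Tu$ and $Tw$ are radial. They are also odd under $x\to-x$, so they vanish and $u=w=0$. Then $b=0$ by (\ref{uw}), $j=0$ by (\ref{ampere}), and $n=0$.

We therefore eliminate $u$ and $w$ without assuming any symmetry. Inserting the Sobolev inequality $\|f^2\|\le\pi^{-1/2}\|f\|\|\nabla f\|$ in $\|f\|^2\le\|\rho f\|^2+\|1-\rho^2\|\|f^2\|$, we find
\begin{equation}
\|f\|^2\le K\langle f,Hf\rangle,\qquad K=\max\left(2,\frac{\|1-\rho^2\|^2}{\pi}\right)\le\max\left(2,\frac{8G}{\pi\lambda}\right).\label{coercive}
\end{equation}
By the Lax-Milgram lemma, $H\pm T:H^1\to H^{-1}$ are invertible. Let $p=(H+T)^{-1}b$ and $q=(H-T)^{-1}b$. The unique solution of (\ref{uw}) in $H^1$ is then given by
\begin{equation}
u+w=(s+v_0)p,\qquad u-w=(s-v_0)q,\label{pq}
\end{equation}
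so that $u^2-w^2=\kappa pq$ and $su-v_0w=\frac\kappa2(p+q)$. We define the reduced energy
\begin{equation}
\cF=G+\tfrac\kappa2N,\qquad N=\langle b,p\rangle=\langle b,q\rangle=\langle p,Hp\rangle .\label{F}
\end{equation}
From (\ref{coercive}) we have $0\le N\le K\|b\|^2$. Since inversion of operators is smooth, $N$ is a smooth function of $(b,1-\rho^2)\in H^{-1}\times L^2$, with $\delta N=\langle p+q,\delta b\rangle-\langle pq,\delta\rho^2\rangle$. The Euler-Lagrange equations of $\cF$ are thus exactly (\ref{ampere}) and (\ref{higgs}).

The functional $\cF$ also controls time-dependent data. Fix $(\psi,a)$, let $(u_*,w_*)$ be given by (\ref{pq}), and put $\bE_*=-\nabla u_*$ and $\Pi_*=-iu_*\psi$. Pairing (\ref{uw}) with $(u_*,w_*)$ shows that these static data have energy $G+\frac12\langle b,su_*-v_0w_*\rangle=\cF$. For any other data with the same $(\psi,a)$, denote the differences by $\delta$. The terms of (\ref{energy}) linear in the differences add up to
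\[
\langle u_*,\dv\delta\bE-\im(\bar\psi\,\delta\Pi)+T\delta w\rangle,
\]
which vanishes by (\ref{gauss}). Therefore
\begin{equation}
\mathcal E=\cF+\tfrac12\left(\|\delta\bE\|^2+\|\delta\Pi\|^2+\|\partial_tw\|^2+\langle\delta w,H\delta w\rangle\right),\label{squares}
\end{equation}
and \emph{minimizing the physical energy is equivalent to minimizing $\cF$}. Since $N$ does not depend on $s$ or $v_0$, we may apply (\ref{squares}) with $(s,v_0)=(1,0)$ and $\Pi=-iy\psi/\rho$. This yields the formula
\begin{equation}
N=\min\left\{\|\bE\|^2+\|y\|^2+\langle w,Hw\rangle:\ \dv\bE+\rho y+Tw=b\right\}.\label{flow}
\end{equation}

Let $M_n$ be the infimum of $\cF$ at winding number $n$. Charge conjugation gives $M_{-n}=M_n$. If $\kappa\ge0$, then $\cF\ge G$ and $M_n$ obeys the bound (\ref{bog}).

Suppose instead that $\kappa<0$. Choose Cartesian coordinates $(X,Y)$ with $T=|\bv|\partial_X$, and let $f=f_0(X/\ell^2,Y/\ell)$ with $0\neq f_0\in C_c^\infty$. Take a configuration of winding number $n$ whose Higgs field vanishes on the support of $f$, and add $t[(\partial_2f,-\partial_1f)+f\bv]$ to $a$. This leaves $D\psi$ and $n$ unchanged, and it adds $t(-\Delta+T)f$ to $b$ and $tf$ to $p$. Thus $\cF$ is a quadratic polynomial in $t$, with leading coefficient
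\[
\tfrac12\left(\|\Delta f\|^2+\|Tf\|^2+\kappa\|\nabla f\|^2\right)=\tfrac12\left(\kappa+O(\ell^{-2})\right)\|\nabla f\|^2 .
\]
This is negative for large $\ell$. Hence \emph{for $|v_0|>|s|$ the energy is unbounded below in every sector}. The mechanism is the negative-energy magnetic mode of Ref.~\cite{CFJ}, placed inside a bubble of normal phase. An analysis of small oscillations about the Higgs vacuum does not probe it.

\section{On the Existence of Stable Vortex Configurations}

We assume $\kappa\ge0$ until further notice. In the arguments that cut a configuration in two, the constants $C$ may depend on the parameters and on an upper bound for $G$. Elsewhere in this section $C$ and $c$ are absolute positive constants.

We begin by describing the cut. Suppose that $\oint g\le\epsilon$ on a circle $r=R\ge4$, with $\epsilon$ small. Since $|\nabla\rho|\le|D\psi|$, the one-dimensional Sobolev inequality gives $|1-\rho|\le C\sqrt\epsilon$ there. On this circle write $\psi=\rho e^{i\Theta(\theta)}$, and write the tangential part of $a$ as $[\Theta'(\theta)-\alpha(\theta)]d\theta$. With $\chi(r)=\max(0,1-|r-R|)$, the pair
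\begin{equation}
\tilde\psi=\left[1-\chi(r)(1-\rho(R,\theta))\right]e^{i\Theta},\qquad \tilde a=\left[\Theta'-\chi(r)\alpha\right]d\theta\label{cap}
\end{equation}
matches these boundary values. It is a vacuum for $|r-R|\ge1$, and its Ginzburg-Landau energy is at most $C\epsilon$.

The \emph{inner piece} is the original configuration for $r<R$, continued by (\ref{cap}). The \emph{outer piece} is the original one for $r>R$, continued inward by (\ref{cap}) and then gauge transformed by $e^{-i\Theta}$, which makes it trivial near the origin. By construction,
\begin{equation}
G_{\rm in}\ge\int_{r<R}g,\qquad G_{\rm out}\ge\int_{r>R}g,\qquad G_{\rm in}+G_{\rm out}\le G+C\epsilon .\label{splitG}
\end{equation}

A first consequence is an approximation property. Call a configuration \emph{regular} if it is smooth, has $\rho=1$ and $D\psi=0$ outside a disc, and has only nondegenerate zeros. Given any configuration, take its inner pieces along radii $R\to\infty$ for which $\oint g\to0$. In the gauge (\ref{coulomb}) they are smooth outside a disc. Mollify them inside, and remove degenerate zeros by subtracting from $\psi$ a small regular value times a cutoff function (Sard's theorem). In each step $b$ and $1-\rho^2$ converge in $L^2$, while $g$ and $\mu$ converge in $L^1$. So $G$, $N$ and $n$ are limits of their values on regular configurations. For a regular configuration with zeros $x_1,\dots,x_Z$ of indices $d_i=\pm1$, the field $J=(j_2,-j_1)/\rho^2$ is integrable and compactly supported, and
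\begin{equation}
\dv J+b=2\pi\sum_id_i\delta_{x_i},\qquad n=\sum_id_i,\qquad |D\psi|^2=|\nabla\rho|^2+\rho^2|J|^2 .\label{J}
\end{equation}
In particular, $n$ is always an integer. It follows that $n_{\rm in}+n_{\rm out}=n$ in a cut with small $\epsilon$, since the two sides differ by $O(\epsilon)$.

The nonlocal term can be split as well. By (\ref{coercive}), $\int(g+p^2+|\nabla p|^2)\le C$. Hence this integral is at most $\epsilon$ over one of the annuli $3l<r<3l+3$ with $1\le l\le C/\epsilon$. We cut at a radius $R$ in the middle third of that annulus for which $\oint g\le\epsilon$. Let $\chi_{\rm in}$ be a smooth cutoff equal to $1$ for $r\le R-1$ and to $0$ for $r\ge R$. Then
\[
(H_{\rm in}+T)(\chi_{\rm in}p)=\chi_{\rm in}b+[-\Delta+T,\chi_{\rm in}]p
\]
differs from $b_{\rm in}$ by $O(\sqrt\epsilon)$ in $L^2$. Therefore $\|p_{\rm in}-\chi_{\rm in}p\|=O(\sqrt\epsilon)$ and $N_{\rm in}=\langle b,\chi_{\rm in}p\rangle+O(\sqrt\epsilon)$. The same holds for the outer piece, with a cutoff that rises between $R$ and $R+1$. Adding the two, we obtain a cut with
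\begin{equation}
4\le R\le C/\epsilon,\qquad \cF_{\rm in}+\cF_{\rm out}\le\cF+C\sqrt\epsilon .\label{splitF}
\end{equation}

Next we show that a regular configuration with $n\ne0$ has a core. Let $\eta$ be the supremum of $\int g$ over discs of radius $2$. Around each point of $\mathbb Z^2$ choose a circle of radius between $1$ and $2$ which avoids the zeros and has $\oint g\le\eta$. Enumerate the corresponding discs, and remove from each one its predecessors. This partitions the plane into cells, each bounded by arcs of at most $49$ circles. Some cell has nonzero total index. If $\rho_*$ is the minimum of $\rho$ on its boundary, integrating (\ref{J}) over that cell gives $2\pi\le C\sqrt\eta/\rho_*+C\sqrt\eta$. Moreover, $\rho$ oscillates by at most $C\sqrt\eta$ on each circle. So, if $\eta$ is below an absolute constant,
\begin{equation}
\rho\le C\sqrt\eta\le\tfrac12\quad\text{and}\quad\oint g\le\eta\quad\text{on some circle of radius }r_0\in(1,2).\label{core}
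\end{equation}
The potential energy on such a circle is at least $c\lambda$. In all cases, then, $\eta\ge\eta_0:=c\min(1,\lambda)$.

We can now carry out the minimization. Suppose that $n\neq0$ satisfies the binding condition
\begin{equation}
M_n<M_m+M_{n-m}\qquad\text{for all }m\neq0,n .\label{bind}
\end{equation}
By (\ref{bog}), the gap in (\ref{bind}) is uniform in $m$. Take a minimizing sequence of regular configurations, translated so that $\int_{r<2}g\ge\eta_0/2$. Fix a small $\epsilon$ and cut the late members of the sequence as in (\ref{splitF}). Condition (\ref{bind}) excludes $n_{\rm in}\neq0,n$. The case $n_{\rm in}=0$ is excluded too, because it gives $\cF_{\rm in}+\cF_{\rm out}\ge\eta_0/2+M_n$. Hence $n_{\rm in}=n$ and $\cF_{\rm in}\ge M_n$, which leaves
\begin{equation}
\limsup\int_{r>C/\epsilon}g\le\limsup\cF_{\rm out}\le C\sqrt\epsilon .\label{tight}
\end{equation}

In the gauge (\ref{coulomb}), a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. By (\ref{tight}), $1-\rho^2$ converges in $L^2$ and $b$ converges in $H^{-1}$, so $N$ converges. The energy $G$ is lower semicontinuous. Finally, $\mu=b+\curl j$ converges as a distribution and has uniformly small tails, so the limit has winding number $n$. It is thus a minimizer and solves (\ref{uw})--(\ref{higgs}).

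This solution is smooth. Equation (\ref{uw}) gives $u,w\in H^2$, and (\ref{higgs}) gives $\Delta\psi\in L^{3/2}_{\rm loc}$, so that $\psi$ is continuous. Then (\ref{ampere}) gives $b\in H^1_{\rm loc}$ and $a\in H^2_{\rm loc}$, and the usual elliptic iteration applies. We conclude that \emph{condition (\ref{bind}) guarantees a ground state of winding number $n$}.

The condition always holds in some sector. By (\ref{bog}), there is an odd $n$ for which $M_n$ is least among odd winding numbers. For $m\neq0,n$, one of $m$ and $n-m$ is odd and the other is nonzero, so (\ref{bind}) follows. Thus \emph{a ground state of odd winding number exists for all $\kappa\ge0$, $\bv$ and $\lambda$}.

Let us turn to the unit vortex. Denote by $\cF^0$ and $M_n^0$ the quantities with the same $\kappa$ and $\lambda$ but with $\bv=0$. We shall compare $M_1^0$ with $M_m^0$ for $m\neq0$. Take a regular configuration of winding number $m$, and let $(\bE,y)$ attain the minimum (\ref{flow}) for $\bv=0$, where $w=0$. For a pair $U=(f,\tilde f)$ of compactly supported Lipschitz functions, (\ref{J}) and the constraint in (\ref{flow}) give
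\begin{equation}
2\pi\sum_id_if(x_i)=\int\left[-J\cdot\nabla f+b(f-\tilde f)-\bE\cdot\nabla\tilde f+\rho y\tilde f\right].\label{weak}
\end{equation}
This describes a flow that spreads from the zeros through one sheet ($J$), passes to a second sheet ($b$), spreads again ($\bE$) and is absorbed ($\rho y$). The right-hand side is bounded in modulus by the seminorm
\[
P(U)=\int\left[|J||\nabla f|+|b||f-\tilde f|+|\bE||\nabla\tilde f|+\rho|y||\tilde f|\right].
\]
We claim that there is a single zero $x_i$ such that
\begin{equation}
2\pi|f(x_i)|\le P(U)\qquad\text{for all }U.\label{claim}
\end{equation}

To prove this, call a set $I\subset\{1,\dots,Z\}$ \emph{light} if some $U$ with $P(U)<2\pi$ has $f(x_k)=1$ for $k\in I$ and $f(x_k)=0$ otherwise. By (\ref{weak}), the integer $\sum_{k\in I}d_k$ vanishes for a light set. Let $I$ and $I'$ be light, with pairs $U$ and $U'$. Taking positive parts componentwise, we have
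\[
P\big((U-U')_+\big)+P\big((U'-U)_+\big)=P(U-U')<4\pi .
\]
Hence at least one of $I\setminus I'$ and $I'\setminus I$ is light.

Suppose that (\ref{claim}) fails for an index $i$, so that some $U$ has $f(x_i)=1$ and $P(U)<2\pi$. For an integer $Q>Z$ consider the functions $\phi_l(t)=\min(1,(Qt-l)_+)$, with $l=0,\dots,Q-1$. They are nondecreasing and vanish at $0$, and their sum is $Q$-Lipschitz. It follows that $\sum_lP(\phi_l\circ U)\le QP(U)$. For at least $Q-Z$ values of $l$, all the numbers $\phi_l(f(x_k))$ are $0$ or $1$. For one of these values, $P(\phi_l\circ U)\le QP(U)/(Q-Z)$, which is less than $2\pi$ if $Q$ is large. So $i$ belongs to a light set.

If (\ref{claim}) failed for every $i$, light sets would therefore cover $\{1,\dots,Z\}$. Choose such a cover for which the sum of the cardinalities is least. Its members are disjoint, since otherwise one of two overlapping members could be replaced by a difference. Then $m=\sum_kd_k=0$, a contradiction. This proves (\ref{claim}).

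Now $P(U)$ is the $L^1$ norm of the list $\big(|J|\nabla f,\ |b|(f-\tilde f),\ |\bE|\nabla\tilde f,\ \rho|y|\tilde f\big)$. By (\ref{claim}) and the Hahn-Banach theorem, $2\pi f(x_i)$ is the pairing of this list with four fixed fields of modulus at most one. In other words, there are fields with $|J'|\le|J|$, $|b'|\le|b|$, $|\bE'|\le|\bE|$ and $|y'|\le|y|$ almost everywhere, such that
\begin{equation}
\dv J'+b'=2\pi\delta_{x_i},\qquad \dv\bE'+\rho y'=b' .\label{unit}
\end{equation}
Define $a'$ from $b'$ by (\ref{coulomb}), and put $\xi=(-J_2',J_1')$. The locally integrable field $\xi+a'-\nabla\arg(x-x_i)$ is curl free, so it equals $\nabla\vartheta$ for some $\vartheta\in W^{1,1}_{\rm loc}$. The Higgs field $\psi'=\rho\,e^{i\arg(x-x_i)+i\vartheta}$ then has $|D'\psi'|^2=|\nabla\rho|^2+\rho^2|J'|^2$ and current $\rho^2\xi$. Since $J'$ and $b'$ have compact support, its winding number is $\int b'/2\pi=1$. No term of $G$ has increased, and by (\ref{flow}) and (\ref{unit}) neither has $N$. We have proved the unwinding inequality
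\begin{equation}
M_1^0\le M_m^0\qquad\text{for all }m\ne0 .\label{unwind}
\end{equation}

The in-plane vector is restored by a shift of the gauge field. Let $\kappa>0$, let $(\bE,y,w)$ attain (\ref{flow}) for the given $\bv$, and set $\hat a=a-w\bv$. The winding number is continuous along $a-tw\bv$, so it does not change. We have $\hat b=b-Tw=\dv\bE+\rho y$, so $(\bE,y)$ is admissible in (\ref{flow}) for $(\psi,\hat a)$ and $\bv=0$. The Cauchy-Schwarz inequality gives
\[
|D\psi+iw\bv\psi|^2+\hat b^2\le\left(1+\frac{|\bv|^2}\kappa\right)\left(|D\psi|^2+b^2+\kappa\rho^2w^2+\kappa|\nabla w|^2\right),
\]
and hence $\cF^0[\psi,\hat a]\le(1+|\bv|^2/\kappa)\cF[\psi,a]$. On the other hand $\cF\le\cF^0$, as one sees by taking $w=0$ in (\ref{flow}). For every $m\neq0$, therefore,
\begin{equation}
M_1\le M_1^0\le M_m^0\le\left(1+\frac{|\bv|^2}{\kappa}\right)M_m .\label{cone}
\end{equation}
If $|\bv|^2<\kappa$, this gives $M_1<2M_m$, and (\ref{bind}) holds for $n=1$ at every $\lambda$.

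The remaining estimates hold for all $\bv$. Let $G_1$ be the infimum of $G$ at unit winding. By (\ref{unwind}) with $\kappa=0$, every configuration with nonzero winding has $G\ge G_1$. So (\ref{bind}) follows whenever
\begin{equation}
M_n<2G_1 .\label{crit}
\end{equation}

Consider first a light Higgs particle, with $\Lambda=\ln(1/\lambda)$ large. We use the logarithmic profile known from neutral vortices \cite{Yung}, but place the flux on a thin ring to make the electrostatic energy small. Set $R=\Lambda^5$, $\ell=\Lambda^3$ and $L=\Lambda/2-\ln R$. Let $\psi=\rho(r)e^{in\theta}$, with $\rho=0$ for $r\le R$, $\rho=\ln(r/R)/L$ for $R\le r\le\lambda^{-1/2}$, and $\rho=1$ beyond. Let $a$ be azimuthal, with flux $2\pi n$ spread uniformly over $R-\ell<r<R$. The gradient energy is $\pi/L$, the potential energy is at most $C/L^2$, and $\|b\|^2\le Cn^2/(R\ell)$.

In (\ref{flow}) take $w=0$, and let $\rho y$ be uniform on $R+\ell<r<R+2\ell$ with integral $2\pi n$. On this ring $\rho\ge\ell/(2RL)$. The constraint is solved by a radial field $\bE$ supported in $R-\ell<r<R+2\ell$, with $|\bE|\le|n|/r$. Thus $N\le Cn^2(\ell/R+RL^2/\ell^3)\le Cn^2/\Lambda^2$, and
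\begin{equation}
M_n\le\frac{2\pi}\Lambda+\frac{C[\ln\Lambda+(1+\kappa)n^2]}{\Lambda^2}.\label{up1}
\end{equation}

For a matching lower bound, take a regular configuration with nonzero winding and $G\le2\pi/\Lambda$. Let $\bar\rho(r)$ be the mean of $\rho$ over circles concentric with the one in (\ref{core}), so that $\bar\rho(r_0)\le C\sqrt G$. Since $\int(1-\rho)^2\le8G/\lambda$, there is $r_1\in(\lambda^{-1/2},2\lambda^{-1/2})$ with $|1-\bar\rho(r_1)|\le\sqrt G$. Then $G\ge\pi\int_{r_0}^{r_1}\bar\rho'^2r\,dr\ge\pi(1-C\sqrt G)^2/\ln(r_1/r_0)$. Hence
\begin{equation}
G_1\ge\frac{2\pi}\Lambda\left(1-C\Lambda^{-1/2}\right).\label{low1}
\end{equation}
By (\ref{up1}) and (\ref{low1}), condition (\ref{crit}) holds when $\ln(1/\lambda)\ge C_0(1+\kappa)n^2$, with $C_0$ an absolute constant.

Consider next a heavy Higgs particle, and now let $\Lambda=\ln\lambda$ be large. The configuration $\psi=\min(1,\sqrt\lambda\,r)e^{i\theta}$, $a=\min(1,r^2)d\theta$ has $K=2$ and $N\le8\pi$. It gives $M_1\le\pi\Lambda/2+C(1+\kappa)$.

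To bound $G_1$ from below, it suffices to treat the unwound configurations (\ref{unit}), with $x_i=0$ and $G\le\pi\Lambda$. We estimate the energy circle by circle, as in Ref.~\cite{Jerrard}. For almost every $r\in(\Lambda\lambda^{-1/2},1/\Lambda)$ one has $\oint|J'|\ge2\pi-\sqrt\pi\,r\|b'\|\ge2\pi-C\Lambda^{-1/2}$. Let $\rho_*$ be the minimum of $\min(1,\rho)$ on the circle. By the one-dimensional Sobolev inequality, the gradient of $\rho$ and the potential contribute at least $c\sqrt\lambda(1-\rho_*)^2$ to $\oint g$. Therefore
\[
r\oint g\ge(\pi-C\Lambda^{-1/2})\rho_*^2+c\Lambda(1-\rho_*)^2\ge\pi-C'\Lambda^{-1/2}.
\]
Integration in $r$ gives $G_1\ge\pi\Lambda/2-C\sqrt\Lambda$. After enlarging $C_0$, condition (\ref{crit}) holds for $n=1$ when $\ln\lambda\ge C_0(1+\kappa)$.

Finally, consider a small $\kappa$ of either sign. The self-dual unit vortex has $G=\pi$ at $\lambda=1$ \cite{JT}, so $G_1\le\pi\max(1,\lambda)$. If $G\le2G_1$, then (\ref{coercive}) gives $K\le16/\min(1,\lambda)$. Since $|\cF-G|\le|\kappa|KG$, we get
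\begin{equation}
|\cF-G|\le\tfrac14G\qquad\text{if }G\le2G_1\text{ and }|\kappa|\le\tfrac1{64}\min(1,\lambda).\label{small}
\end{equation}
For $\kappa\ge0$ in this range, $M_1\le\frac54G_1$ and (\ref{crit}) holds. Now set $\kappa_0=e^{-2C_0}/64$ and let $0\le\kappa\le\kappa_0$. If $\lambda\ge e^{-2C_0}$, then (\ref{small}) applies. Otherwise $\ln(1/\lambda)\ge C_0(1+\kappa)$, and the light-Higgs estimate applies. So (\ref{crit}) holds for $n=1$ at every $\lambda$.

For $\kappa<0$ in the range (\ref{small}), we minimize $\cF$ over the set $\mathcal U=\{n=1,\ G<2G_1\}$. The infimum is at most $G_1$, so a minimizing sequence has $\limsup G\le\frac43G_1$. The estimates (\ref{splitG}) and (\ref{splitF}) do not depend on the sign of $\kappa$, and for small $\epsilon$ they give $G_{\rm in}+G_{\rm out}<2G_1$. One piece therefore has zero winding and satisfies $\cF\ge\frac34G$, while the other belongs to $\mathcal U$. As before, the core prevents the inner piece from being the one with zero winding, and the energy outside $r=C/\epsilon$ is $O(\sqrt\epsilon)$ in the limit. The same compactness argument yields a minimizer. It has $G\le\frac43G_1$, so the constraint is inactive and it is a smooth solution. It is protected by an energy barrier, because $\cF\ge\frac32G_1$ where $G=2G_1$.

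We have thus established the following result. \emph{There are absolute constants $C_0,\kappa_0>0$ such that, for every $\lambda>0$ and every constant background, with $\kappa=s^2-v_0^2$:}
\begin{enumerate}
\item[(i)] \emph{If $\kappa\ge0$, there is a ground state of odd winding number. If $\kappa<0$, the energy is unbounded below in every sector.}
\item[(ii)] \emph{If $\kappa\ge0$, there are ground states with $n=\pm1$ under any one of the conditions}
\[
|\bv|^2<\kappa,\qquad\kappa\le\kappa_0,\qquad|\ln\lambda|\ge C_0(1+\kappa).
\]
\item[(iii)] \emph{If $\kappa\ge0$, there is a ground state for every $n\neq0$ such that $C_0(1+\kappa)n^2\le\ln(1/\lambda)$.}
\item[(iv)] \emph{If $-\frac1{64}\min(1,\lambda)\le\kappa<0$, there is a smooth unit vortex that is a local minimum of the energy.}
\end{enumerate}

At the threshold $|v_0|=|s|$ one has $\cF=G$. Every Nielsen-Olesen solution, of any winding number, then becomes an exact solution for every $\bv$ once it is supplemented with the fields (\ref{pq}). A similar decoupling is known for strings with a lightlike current \cite{null}.

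\section{On the Charge, the Screening and the Aharonov-Casher Phase}

Consider any smooth static solution with $G<\infty$ and $u,w\in H^1$, and let $\kappa>-4$. This includes all the vortices found above. Centering the gauge (\ref{coulomb}) at an arbitrary point, we see from (\ref{higgs}) that $\Delta\psi$ is bounded in $L^{3/2}$ on the surrounding unit disc, uniformly in the center. So $\rho$ is uniformly H\"older continuous. As $1-\rho^2\in L^2$, it follows that $\rho\to1$ at infinity. Then (\ref{ampere}) gives $h\in H^1$.

Far from the core $\curl(j/\rho^2)=-b$. Thus $(h,u,w)$ satisfies the linear system formed by (\ref{uw}) and
\[
-\dv(\rho^{-2}\nabla h)+b=0,\qquad b=h-su+v_0w .
\]
Let $\mathcal A$ be the operator of this system with $\rho$ replaced by $1$. The determinant of its symbol is
\begin{equation}
z\left[z^2+\kappa\,k\cdot k+(\tau\cdot k)^2\right],\qquad z=1+k\cdot k .\label{det}
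\end{equation}
For $\kappa\ge0$ we define
\begin{equation}
\beta=\sqrt{s^2+|\bv|^2-v_0^2},\qquad \gamma=\sqrt{1+\beta^2/4}-\beta/2,\label{rate}
\end{equation}
so that $1-\gamma^2=\beta\gamma$. The last two terms in the bracket of (\ref{det}) equal $(Bk)\cdot(Bk)$, where $B$ is a real matrix of norm $\beta$. Any complex vector $V$ satisfies $|\im\sqrt{V\cdot V}|\le|\im V|$. A complex zero of (\ref{det}) therefore obeys
\[
1-|\im k|^2\le\operatorname{Re}z\le\beta|\im k|,
\]
that is, $|\im k|\ge\gamma$.

For $\gamma'<\gamma$, the inverse symbol is then analytic and $O((1+|k|^2)^{-1})$ on $|\im k|\le\gamma'$. Shifting the Fourier contour shows that $\mathcal A^{-1}$ is bounded from $H^{-1}\cap e^{-\zeta\cdot x}H^{-1}$ to $H^1\cap e^{-\zeta\cdot x}H^1$ whenever $|\zeta|\le\gamma'$. Multiply $(h,u,w)$ by a smooth cutoff that vanishes on a large disc and equals $1$ near infinity. The product $\Psi$ solves $(\mathcal A+\mathcal A')\Psi=f$, where $f$ has compact support. The coefficients of $\mathcal A'$ are $\rho^{\pm2}-1$, restricted to the exterior of the disc, and they are uniformly small. The Neumann series for $\Psi$ thus converges both in $H^1$ and in the weighted space. Using finitely many vectors $\zeta$, we conclude that
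\begin{equation}
e^{\gamma'r}(b,u,w)\in H^1\qquad\text{for every }\gamma'<\gamma .\label{decay}
\end{equation}
For $-4<\kappa<0$ and real $k$, the bracket in (\ref{det}) is at least $(1+\kappa/4)z^2$. The same argument then gives (\ref{decay}) with some positive rate $\gamma$.

We may now integrate (\ref{mu}) and (\ref{uw}) over the plane. The magnetic flux, the charge of the condensate and its axial current are
\begin{equation}
\int b=2\pi n,\qquad\int\rho^2u=2\pi ns,\qquad\int\rho^2w=2\pi nv_0 ,\label{charge}
\end{equation}
independently of $\bv$ and $\lambda$.

The rate (\ref{rate}) is attained at the threshold. Take $v_0=s\neq0$ and the unit Nielsen-Olesen vortex, which has $\rho<1$ and $b>0$ for $r>0$ \cite{BC,Murakami}. Then $u=w=sp$. Testing $(H+T)p=b$ against the negative part of $p$ gives $p\ge0$, and hence $(-\Delta+T+1)p\ge b$. Inverting this operator, we find
\[
p(x)\ge\frac1{2\pi}\int e^{\tau\cdot(x-y)/2}K_0\!\left(\sqrt{1+|\bv|^2/4}\;|x-y|\right)b(y)\,dy .
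\]
Within unit distance of the ray parallel to $\tau$, and for large $r$, this is at least a positive multiple of $r^{-1/2}e^{-\gamma r}$. For $\bv\neq0$ we have $\gamma<1$. The potential therefore decays more slowly, in a direction perpendicular to $\bv$, than the form $e^{-M_Ar}/r$ given in Ref.~\cite{Belich}. The mixing terms cannot be dropped at large distance.

Following Ref.~\cite{Belich}, let a neutral probe with a magnetic moment normal to the plane go around the vortex. Its Aharonov-Casher phase \cite{AC} is proportional to the flux of $\bE$ across the path. For a circle of radius $R$, Eqs.~(\ref{uw}), (\ref{decay}) and (\ref{charge}) give
\begin{equation}
\oint_{r=R}\bE\cdot\hat r\,dl=-\int_{r>R}\left(sb-\rho^2u-Tw\right)=O(e^{-\gamma'R}),\qquad\gamma'<\gamma .
\end{equation}
The charge of the condensate is exactly compensated by the Chern-Simons charge. The phase so defined tends to zero for large loops, whereas that of a charged wire is independent of $R$.

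\section{Concluding Comments and Perspectives}

We have shown that the planar Lorentz-violating Abelian-Higgs model has energy-minimizing vortices exactly when $|v_0|\le|s|$. The in-plane vector removes the axial symmetry and affects the screening length, but it changes neither this threshold nor the charge. For the weak backgrounds of phenomenological interest, $|s^2-v_0^2|\le\min(M_A^2,M_H^2)/64$ in ordinary units, a unit vortex exists for every $\bv$. It is an absolute minimum if $|v_0|\le|s|$ and is metastable otherwise.

The case $v_0=0$, $\bv=0$ of statement (ii) gives a unit ground state of the ordinary Maxwell-Chern-Simons-Higgs theory for all $s$ and $\lambda$. An instability of axially symmetric vortices for $|s|>2M_A$ has recently been reported in that theory, and traced to growing waves in the far region \cite{Fadhilla}. We have not shown that our minimizers are axially symmetric. However, the conserved energy (\ref{energy}) is a sum of squares in this case, which leaves no room for exponentially growing physical waves on the vacuum.

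Several questions remain open. When $\kappa>\kappa_0$, $|\bv|^2\ge\kappa$ and $|\ln\lambda|<C_0(1+\kappa)$ all hold, we obtain a ground state of odd winding number, but we have not proved in general that this number can be taken to be one. For $\kappa<0$ we have constructed vortices only near the threshold. We have not addressed uniqueness or the long-time dynamics. It would also be interesting to know whether the rearrangement method of Ref.~\cite{Murakami}, combined with (\ref{unwind}), yields axial symmetry of the charged unit vortex at $\bv=0$.

\begin{thebibliography}{99}
\bibitem{SME} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D \textbf{58}, 116002 (1998).
\bibitem{CFJ} S. M. Carroll, G. B. Field and R. Jackiw, Phys. Rev. D \textbf{41}, 1231 (1990).
\bibitem{Weyl} \textit{Chiral Meissner effect in time-reversal invariant Weyl superconductors}, arXiv:2309.14262; \textit{Axion electrodynamics of Weyl superconductors with broken time-reversal symmetry}, arXiv:2506.17100.
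\bibitem{NO} H. B. Nielsen and P. Olesen, Nucl. Phys. B \textbf{61}, 45 (1973).
\bibitem{BC} M. S. Berger and Y. Y. Chen, J. Funct. Anal. \textbf{82}, 259 (1989).
\bibitem{JT} A. Jaffe and C. Taubes, \textit{Vortices and Monopoles} (Birkh\"auser, Boston, 1980).
\bibitem{Riviere} T. Rivi\`ere, Manuscripta Math. \textbf{108}, 217 (2002).
\bibitem{CJ} M. Czubak and R. L. Jerrard, Discrete Contin. Dyn. Syst. \textbf{35}, 1933 (2015).
\bibitem{Murakami} K. Murakami, \textit{Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg-Landau energy}, arXiv:2612.37158.
\bibitem{PK} S. K. Paul and A. Khare, Phys. Lett. B \textbf{174}, 420 (1986).
\bibitem{CGSY} R. M. Chen, Y. Guo, D. Spirn and Y. Yang, Proc. R. Soc. A \textbf{465}, 3489 (2009).
\bibitem{Belich} H. Belich Jr., T. Costa-Soares, M. M. Ferreira Jr., J. A. Helay\"el-Neto and M. T. D. Orlando, \textit{Lorentz-symmetry violation and electrically charged vortices in the planar regime}, arXiv:hep-th/0407260.
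\bibitem{CS} R. Casana and L. Sourrouille, Phys. Lett. B \textbf{726}, 488 (2013).
\bibitem{CFHN} R. Casana, M. M. Ferreira Jr., E. da Hora and A. B. F. Neves, \textit{Maxwell-Chern-Simons vortices in a CPT-odd Lorentz-violating Higgs electrodynamics}, arXiv:1404.4678.
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1}, 109 (1984).
\bibitem{flows} R. E. Gomory and T. C. Hu, J. Soc. Indust. Appl. Math. \textbf{9}, 551 (1961); G. Strang, Math. Programming \textbf{26}, 123 (1983).
\bibitem{Yung} A. Yung, Nucl. Phys. B \textbf{562}, 191 (1999).
\bibitem{Jerrard} R. L. Jerrard, SIAM J. Math. Anal. \textbf{30}, 721 (1999).
\bibitem{null} J. Garriga and P. Peter, \textit{Lensing properties of lightlike current carrying cosmic strings}, arXiv:gr-qc/9403025.
\bibitem{AC} Y. Aharonov and A. Casher, Phys. Rev. Lett. \textbf{53}, 319 (1984).
\bibitem{Fadhilla} E. S. Fadhilla, Mulyanto, H. Susanto, F. T. Akbar and B. E. Gunara, \textit{Destabilization of Abelian-Higgs vortices at large Chern-Simons coupling}, arXiv:2611.18221.
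\end{thebibliography}
\end{document}
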